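\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem*{cora}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Snake graphs and transcendental continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}\i\ and Schiffler expressed continued fractions as quotients of numbers of perfect matchings of snake graphs. They lifted this formula to cluster algebras and obtained quadratic limits along certain periodic snake graphs. We determine the algebraic nature of the quotient for every continued fraction, finite or infinite, when the matchings are weighted by their height. It is rational in the finite case and quadratic in the eventually periodic case. In all other cases we prove that it is transcendental and satisfies no linear differential equation with polynomial coefficients.

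This proves a conjecture of Ovsienko and Ustinov on $q$-deformed cubic irrationals, and its analogue in every higher degree. For cluster algebras from surfaces with principal coefficients, we deduce that the limit along an infinite arc is algebraic if and only if the arc is eventually periodic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Among the cluster algebras of Fomin and Zelevinsky \cite{FZ}, those that come from triangulated surfaces \cite{FST} have a particularly concrete description: their cluster variables are sums over the perfect matchings of snake graphs \cite{MSW,MSW2}. \c{C}anak\c{c}\i\ and Schiffler discovered that the same graphs govern continued fractions. They attached a snake graph $\calg[a_1,\ldots,a_n]$ to each sequence of positive integers and proved that
\begin{equation}\label{eqCS}
[a_1,\ldots,a_n]=\frac{m(\calg[a_1,\ldots,a_n])}{m(\calg[a_2,\ldots,a_n])}
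\end{equation}
in lowest terms, where $m$ counts perfect matchings \cite[Theorem 3.4]{CS}. They also gave a weighted version, for quotients of elements of the cluster algebra \cite[Theorem 6.3]{CS}. For $[1,1,1,\ldots]$ and $[2,1,1,\ldots]$ on the once punctured torus, they showed that the weighted quotients tend to quadratic functions of the initial cluster \cite[Theorem 7.3]{CS}.

Here we ask what kind of function the weighted quotient is for an arbitrary continued fraction. Let $P_-$ be the perfect matching of $\calg[a_1,\ldots,a_n]$ that uses only boundary edges and contains the south edge $e_0$ of the first tile. The \emph{height} $h(P)$ of a perfect matching $P$ is the number of tiles enclosed by the symmetric difference of $P$ and $P_-$. The perfect matchings of $\calg[a_2,\ldots,a_n]$ correspond to those of $\calg[a_1,\ldots,a_n]$ that contain $e_0$, and we give them the same heights. Write $m_q=\sum_Pq^{h(P)}$. For a real number $\xi=[a_1,a_2,\ldots]>1$, put
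\begin{equation}\label{eqq}
[\xi]_q=\lim_n\frac{m_q(\calg[a_1,\ldots,a_n])}{m_q(\calg[a_2,\ldots,a_n])}\in\ZZ[[q]],
\end{equation}
where the limit means the last term if $\xi$ is rational. This series is the $q$-deformed real number of Morier-Genoud and Ovsienko \cite{MO1,MO2}, and it converges near $q=0$. Without weights, every real number greater than 1 is a limit of the quotients (\ref{eqCS}). With weights, only three things can happen.

\begin{thmIntro}\label{thmA}
Let $\xi=[a_1,a_2,\ldots]>1$.
\begin{itemize}
\item[(a)] If the continued fraction is finite, then the numerator and the denominator in (\ref{eqq}) generate the unit ideal of $\ZZ[q^{\pm1}]$, and their quotient equals $\xi$ at $q=1$.
\item[(b)] If it is infinite and eventually periodic, then $[\xi]_q$ has degree two over $\QQ(q)$.
\item[(c)] In every other case, there is no finite set $E$ such that $[\xi]_q$ continues meromorphically along all paths in $\CC\setminus E$. In particular, $[\xi]_q$ is transcendental over $\CC(q)$, and it satisfies no linear differential equation and no Riccati equation over $\CC(q)$.
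\end{itemize}
\end{thmIntro}

The new statement is (c). Part (a) is the $q$-version of (\ref{eqCS}), see \cite{MO1}, and the quadratic equation in (b) is due to Leclere and Morier-Genoud \cite{LM}. The problem of understanding algebraic numbers of higher degree was posed in \cite{MO2}. Ovsienko and Ustinov conjectured that the $q$-deformation of a cubic irrational is never a root of a cubic equation with polynomial coefficients \cite[\S1]{OU}. The rule $[\xi+1]_q=q[\xi]_q+1$ extends (\ref{eqq}) to all real numbers, so we obtain a stronger form of their conjecture.

\begin{cora}
For a real number $\xi$, the series $[\xi]_q$ is algebraic over $\CC(q)$ if and only if $\xi$ is rational or quadratic.
\end{cora}

Next, consider the cluster algebra of a triangulated surface without self-folded triangles, with either principal or trivial coefficients. An infinite arc $\gamma$, as defined in section \ref{sect surf}, has a snake graph $\calg[a_1,a_2,\ldots]$. Let $\gamma_n$ and $\gamma_n'$ be the generalized arcs that correspond to the subgraphs $\calg[a_1,\ldots,a_n]$ and $\calg[a_2,\ldots,a_n]$. For trivial coefficients, $x_{\gamma_n}/x_{\gamma'_n}$ is the continued fraction of Laurent polynomials $[L_1,\ldots,L_n]$ of \cite[Theorem 6.3]{CS}.

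\begin{thmIntro}\label{thmB}
Let $\gamma$ be an infinite arc.
\begin{itemize}
\item[(a)] The quotients $x_{\gamma_n}/x_{\gamma'_n}$ converge to a function $\alpha_\gamma$, locally uniformly for positive values of the initial variables and coefficients.
\item[(b)] The function $\alpha_\gamma$ is never rational. It is quadratic if and only if $\gamma$ is eventually periodic.
\item[(c)] If $\gamma$ is not eventually periodic, then $\alpha_\gamma$ is transcendental, provided that the coefficients are principal, or the exchange matrix is nonsingular, or $\gamma$ does not cross itself.
\end{itemize}
\end{thmIntro}

To prove Theorem \ref{thmA}, we rewrite $[\xi]_q$ as a Jacobi continued fraction in $z=q^{1/2}+q^{-1/2}$ whose coefficients are sixth roots of unity. We then show that such a fraction is eventually periodic as soon as it has finitely many singularities.

Formula (\ref{eqCS}) has been extended before to principal coefficients by Rabideau \cite{Ra}, and to higher dimer covers in \cite{MOSZ,BOSZ}. For infinite snake graphs, Propp proved convergence for all $q>0$ \cite{Pr}, and Etingof and Ovsienko found the sharp lower bound for the radius of convergence of $[\xi]_q$ \cite{EO}. The closest result to ours is due to Etingof \cite{Et}. He showed that $[\xi]_q\to\xi$ as $q\to1^-$, which implies that $[\xi]_q$ is transcendental when $\xi$ is. Using the P\'olya--Carlson theorem, he deduced that for irrational $\xi$ there is no single-valued meromorphic extension to a domain properly containing the unit disc. These arguments do not exclude algebraic functions of degree at least three.

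Several of our tools are borrowed. Theorem \ref{thm period} is an analogue of Szeg\H{o}'s theorem on power series with finitely many distinct coefficients. For real Jacobi matrices a result of this kind is due to Remling \cite{Re}, but our coefficients are not real. Proposition \ref{prop harm} is a variant of Stahl's $n$-th root asymptotics for Pad\'e approximants \cite{St2}, and we work with subharmonic limits in the manner of Eremenko and Sodin \cite{ES}. Lemma \ref{lem aux} adapts the auxiliary polynomial method behind the algebraicity criteria of the Chudnovskys and Andr\'e, see \cite[Chapter VIII]{An} and \cite{CDT}. The last case of Theorem \ref{thmB}(c) rests on a theorem of Bugeaud \cite{Bu}.

Section \ref{sect prel} collects the background. We construct the Jacobi fraction in section \ref{sect jac}, prove Theorem \ref{thmA} in section \ref{sect sing}, and prove Theorem \ref{thmB} in section \ref{sect cluster}.

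\section{Preliminaries}\label{sect prel}

\subsection{Snake graphs}
We use the conventions of \cite{CS}. A snake graph $\calg$ is a chain of square tiles $G_1,\ldots,G_d$, each glued to the north or east side of the previous one. Let $e_j$ be the common edge of $G_j$ and $G_{j+1}$, let $e_0$ be the south edge of $G_1$, and let $e_d$ be the north or east edge of $G_d$. The edge $e_j$ carries a sign $s_j$, with $s_{j-1}\ne s_j$ exactly when $e_{j-1}$ and $e_j$ are opposite sides of $G_j$. We have $\calg=\calg[a_1,\ldots,a_n]$ if the maximal constant blocks of $(s_0,\ldots,s_d)$ have lengths $a_1,\ldots,a_n$. Put $\ell_i=a_1+\cdots+a_i$, so that $d=\ell_n-1$. The tiles $G_j$ with $j>a_1$ form the subgraph $\calg'=\calg[a_2,\ldots,a_n]$.

Two perfect matchings of $\calg$ consist of boundary edges. Let $P_-$ be the one that contains $e_0$ if $s_0=-$, and the other one if $s_0=+$. For a perfect matching $P$, let $I(P)$ be the set of indices of the tiles enclosed by the symmetric difference of $P$ and $P_-$. By \cite[\S5]{MSW2}, the map $P\mapsto I(P)$ is a bijection onto the \emph{admissible} subsets $I\subset\{1,\ldots,d\}$, that is, those for which
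\begin{equation}\label{eqadm}
j+1\in I\Rightarrow j\in I\quad\text{if }s_j=-,\qquad\qquad j\in I\Rightarrow j+1\in I\quad\text{if }s_j=+,
\end{equation}
for $1\le j<d$. Given a weight $t_j$ for each tile, put $F(\calg)=\sum_I\prod_{j\in I}t_j$. We define $F(\calg')$ with the signs and weights inherited from $\calg$, and set $F(\calg')=1$ if $\calg'$ has no tile. If $s_0=-$ and all $t_j=q$, then $F(\calg)$ and $F(\calg')$ are the two polynomials in (\ref{eqq}).

\subsection{Arcs in triangulated surfaces}\label{sect surf}
Let $T=\{\tau_1,\ldots,\tau_N\}$ be a triangulation of a marked surface, without self-folded triangles. Let $B=(b_{ik})$ be its exchange matrix, $x_1,\ldots,x_N$ the initial cluster variables, and $y_1,\ldots,y_N$ the principal coefficients. Trivial coefficients are obtained by setting all $y_k=1$. Put $\hat y_k=y_k\prod_ix_i^{b_{ik}}$.

A generalized arc $\gamma$, which may cross itself, meets arcs $\tau_{i_1},\ldots,\tau_{i_d}$ of $T$ in turn. Its snake graph $\calg_\gamma$ has one tile for each crossing, and $s_j$ records whether $\gamma$ turns left or right between the crossings $j$ and $j+1$. The expansion formula of \cite{MSW,MSW2} can be written as
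\begin{equation}\label{eqMSW}
x_\gamma=\frac{x(P_-)}{x_{i_1}\cdots x_{i_d}}\,F(\calg_\gamma)\qquad\text{with }t_j=\hat y_{i_j},
\end{equation}
where $x(P_-)$ is the product of the variables that label the edges of $P_-$.

An \emph{infinite arc} is a curve that starts at a marked point, crosses $T$ infinitely often, never leaves a triangle through the side by which it entered, and does not spiral into a puncture. The last condition says that its signs are not eventually constant. Hence its snake graph is $\calg[a_1,a_2,\ldots]$ for an irrational number $\xi=[a_1,a_2,\ldots]$.

Let $\vec\tau_j$ denote the arc $\tau_{i_j}$ together with the direction of the $j$-th crossing. We call the infinite arc \emph{eventually periodic} if the sequence $(\vec\tau_j)$ is. The pair $(\vec\tau_j,s_j)$ determines $\vec\tau_{j+1}$, the pair $(\vec\tau_j,\vec\tau_{j+1})$ determines $s_j$, and $\vec\tau_j$ takes finitely many values. Therefore the arc is eventually periodic if and only if $(a_i)$ is, which by Lagrange's theorem means that $\xi$ is quadratic.

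\subsection{Jacobi fractions}\label{sect J}
Let $\zeta=e^{\pi i/3}$. Every nonzero element of $\ZZ[\zeta]$ has modulus at least 1. For a sequence $c_0,c_1,\ldots$ of sixth roots of unity, put
\begin{equation}\label{eqJ}
\phi_n(z)=\cfrac{c_n}{z-\cfrac{c_{n+1}}{z-\ddots}}\ ,\qquad\text{so that}\qquad\phi_n=\frac{c_n}{z-\phi_{n+1}}.
\end{equation}
For $|z|>2$, the map $w\mapsto c_n/(z-w)$ sends the closed unit disc into itself, with derivative at most $(|z|-1)^{-2}$ in modulus. Hence $\phi_n$ is holomorphic for $|z|>2$, and
\begin{equation}\label{eqphi}
\phi_n=c_nz^{-1}+\cdots\in\ZZ[\zeta][[z^{-1}]],\qquad\frac1{|z|+1}\le|\phi_n(z)|\le\frac1{|z|-1}.
\end{equation}
We write $f=\phi_0$. Let $P_n$ and $Q_n$ be the solutions of $Y_{n+1}=zY_n-c_nY_{n-1}$ with $P_{-1}=-1$, $P_0=0$, $Q_{-1}=0$ and $Q_0=1$. Then $Q_n$ is monic of degree $n$, and induction gives
\begin{equation}\label{eqPQ}
P_nQ_{n-1}-P_{n-1}Q_n=c_0\cdots c_{n-1},\qquad Q_nf-P_n=\phi_0\phi_1\cdots\phi_n.
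\end{equation}

\begin{definition}
A function that is holomorphic near a point of the Riemann sphere $\widehat\CC$ has \emph{finitely many singularities} if, for some finite set $E$, it continues meromorphically along every path in $\CC\setminus E$ that starts near this point.
\end{definition}

Algebraic functions have this property. So do the solutions of linear differential equations and of Riccati equations with rational coefficients.

\subsection{Potential theory}
We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $u_n$ be subharmonic functions on a connected Riemann surface, locally uniformly bounded above and not tending to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence we have Hartogs' inequality
\begin{equation}\label{eqHartogs}
\limsup_n\,\max_K\,(u_n-u)\le0
\end{equation}
for each compact set $K$ on which $u$ is finite and continuous. We also recall that finitely many boundary points may be ignored in the maximum principle for a subharmonic function that is bounded above, provided that the boundary is not polar.

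The deeper input is Stahl's description of the cuts of minimal capacity \cite{St1}. We use it in the meromorphic form of \cite[Theorems 2, 4 and 8]{St3}. The set $\Delta$ below is Stahl's minimal set without its isolated points.

\begin{thm}[Stahl]\label{thm Stahl}
Let $f$ be holomorphic at $\infty$ and continue meromorphically along all paths in $\CC\setminus E$, where $E$ is finite. If this continuation is not single-valued, then there is a compact set $\Delta\subset\CC$, which is a finite union of analytic arcs with connected complement $D=\widehat\CC\setminus\Delta$, such that the following hold.
\begin{itemize}
\item[(a)] The function $f$ has a single-valued meromorphic extension to $D\setminus E$.
\item[(b)] At all but finitely many points of $\Delta$, the continuations from the two sides of $\Delta$ are different germs.
\item[(c)] If $g$ is the Green function of $D$ with pole at $\infty$, then $(2\,\partial g/\partial z)^2$ is a rational function with at most simple poles.
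\end{itemize}
\end{thm}

We set $g=0$ on $\Delta$. Let $a\in\Delta$, and let $k-2\ge-1$ be the order at $a$ of the rational function in (c). Integrating its square root gives a local coordinate $\eta$ centered at $a$ in which
\begin{equation}\label{eqlocal}
g=|\re\eta^{k/2}|.
\end{equation}
Near $a$, the set $\Delta$ thus consists of $k$ rays.

\section{The Jacobi fraction of a snake graph}\label{sect jac}
We first express the weighted quotient by matrices, which act on numbers and functions as M\"obius transformations. Put
\[W^-(t)=\begin{pmatrix}t&1\\0&1\end{pmatrix},\qquad W^+(t)=\begin{pmatrix}t&0\\t&1\end{pmatrix},\qquad W_j=W^{s_{j-1}}(t_j).\]
For equal weights, the next two lemmas are essentially contained in \cite{MO1,LM,Et,Pr}.

\begin{lem}\label{lem matrix}
Let $\calg=\calg[a_1,\ldots,a_n]$ have $d\ge1$ tiles. Then
\[W_1\cdots W_d\binom11=\binom{F(\calg)}{F(\calg')}\quad\text{if }s_0=-,\]
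and
\[W_1\cdots W_d\binom11=\binom{t_1\cdots t_{a_1}F(\calg')}{F(\calg)}\quad\text{if }s_0=+\text{ and }n\ge2.\]
\end{lem}
\begin{proof}
Let $F_j^{\rm in}$ and $F_j^{\rm out}$ be the total weights of the admissible subsets of $\{j,\ldots,d\}$ that contain $j$ and that omit $j$. Let $V_j$ be the column vector $(F_j^{\rm in}/t_j,F_j^{\rm out})$. Then $V_d=(1,1)$, and (\ref{eqadm}) says that $V_j=W_{j+1}V_{j+1}$. So the left hand side is $W_1V_1$. This vector is $(F(\calg),F_1^{\rm out})$ if $s_0=-$, and $(F_1^{\rm in},F(\calg))$ if $s_0=+$. In the first case, a set that omits 1 omits all $j\le a_1$. In the second case, a set that contains 1 contains all $j\le a_1$. Since $s_{a_1}\ne s_0$, neither condition restricts the remaining tiles.
\end{proof}

Now fix an infinite sequence of signs that is not eventually constant, and put
\[X_n=\lim_{d\to\infty}W_{n+1}\cdots W_d\,(1),\qquad X=X_0.\]

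\begin{lem}\label{lem conv}
\begin{itemize}
\item[(a)] The limits exist uniformly for complex weights with $|t_j|\le1/8$.
\item[(b)] They exist uniformly for weights in any compact subset of $(0,\infty)$.
\item[(c)] If the signs and the weights are eventually periodic, then $X$ satisfies an equation of degree at most two. Its coefficients are integer polynomials in the weights, and they do not all vanish when the weights are set to 1.
\end{itemize}
\end{lem}
\begin{proof}
(a) Each $W_j$ maps the closed disc of radius 2 into itself, with derivative at most $2/9$ in modulus.

(b) No $W_j$ increases the distance $|\log(w/w')|$ on $(0,\infty)$. The matrix $W^-(t)W^+(t')$ has positive entries. It therefore maps $(0,\infty)$ into a bounded set and contracts the distance by a factor less than 1, uniformly for $t,t'$ in a compact set \cite{Bi}. There are infinitely many such factors, so the diameters of the nested images of $(0,\infty)$ tend to zero uniformly.

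(c) For suitable $n$ and $p$, we have $X=W_1\cdots W_n(X_n)$ and $X_n=W_{n+1}\cdots W_{n+p}(X_n)$. The second product contains both signs, so its lower left entry is positive when all weights are 1. This gives a quadratic equation for $X_n$, which the invertible matrix $W_1\cdots W_n$ transforms into one for $X$.
\end{proof}

Write $X(q)$ for the value of $X$ when all $t_j=q$. It is holomorphic for $|q|<1/8$, and Lemma \ref{lem matrix} shows that $X(q)=[\xi]_q$ if $s_0=-$. The following change of variables is the first step towards Theorem \ref{thmA}.

\begin{thm}\label{thm jac}
Let $q=v^2$ and $z=v+v^{-1}$. Put $\omega_0=1$, and for $j\ge1$ put $\omega_j=1$ if $s_{j-1}=-$ and $\omega_j=\zeta$ if $s_{j-1}=+$. Let $f$ be the Jacobi fraction with coefficients $c_n=\bar\omega_n\omega_{n+1}$. Then, for small $v$,
\[f(z)=v\,\frac{X(q)-\bar\zeta}{qX(q)+\zeta}.\]
\end{thm}
\begin{proof}
Let
\[\Psi=\begin{pmatrix}v&-\bar\zeta v\\v^2&\zeta\end{pmatrix},\qquad J_\omega=\begin{pmatrix}0&\omega\\-\bar\omega&z\end{pmatrix}.\]
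Using $\zeta+\bar\zeta=1$ and $\zeta^2=-\bar\zeta$, we compute
\begin{align*}
\Psi\,W^-(q)&=\begin{pmatrix}v^3&\zeta v\\v^4&v^2+\zeta\end{pmatrix}=v\,J_1\Psi,\\
\Psi\,W^+(q)&=\begin{pmatrix}\zeta v^3&-\bar\zeta v\\v^4+\zeta v^2&\zeta\end{pmatrix}=v\,J_\zeta\Psi.
\end{align*}
Since $X_n=W_{n+1}(X_{n+1})$, the functions $\tilde\phi_n=\bar\omega_n\Psi(X_n)$ satisfy $\tilde\phi_n=c_n/(z-\tilde\phi_{n+1})$. Both $\tilde\phi_n$ and $\phi_n$ vanish at $v=0$. Hence $\tilde\phi_n-\phi_n$ is a multiple of $v^2(\tilde\phi_{n+1}-\phi_{n+1})$ in $\CC[[v]]$ for every $n$, and so $\tilde\phi_0=\phi_0$.
\end{proof}

For $n\ge1$, we have $c_n\ne1$ if and only if $n$ is one of the $\ell_i$. The Jacobi fraction thus has a coefficient 1 for each tile at which the snake graph turns, and alternating coefficients $\zeta$ and $\bar\zeta$ for the tiles at which it goes straight.

\begin{example}
Let $s_0=-$. The straight snake graph $\calg[1,1,1,\ldots]$ gives $(c_n)=(1,\zeta,\bar\zeta,\zeta,\bar\zeta,\ldots)$, and the staircase $\calg[2,2,2,\ldots]$ gives $(c_n)=(1,1,\zeta,1,\bar\zeta,1,\zeta,\ldots)$.
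\end{example}

\section{Jacobi fractions with finitely many singularities}\label{sect sing}
Let $f$ be a Jacobi fraction as in section \ref{sect J}, and assume that it continues meromorphically along all paths in $\CC\setminus E$, where $E$ is finite and nonempty. Our aim is to show that $(c_n)$ is eventually periodic.

The germs obtained by continuation form a connected unramified covering $z\colon\calr\to\CC\setminus E$. We add one point $\infty$ to the initial sheet and call the result $\widehat\calr$. This surface is not compact. By the Weierstrass theorem \cite[Theorem 26.5]{Fo}, it carries a holomorphic function $\theta$ such that $\theta(\infty)=1$ and $\theta f$ is holomorphic. The functions
\[R_n=\theta\,(Q_nf-P_n)\]
are holomorphic on $\calr$, and $\phi_n=R_n/R_{n-1}$. Consider the subharmonic functions
\begin{align*}
\chi_n&=\tfrac1n\log\max(|P_n|,|Q_n|,|P_{n-1}|,|Q_{n-1}|)&&\text{on }\CC,\\
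u_n&=\tfrac1n\log\max(|R_n|,|R_{n-1}|)&&\text{on }\calr.
\end{align*}

\begin{lem}\label{lem limit}
Along some infinite set $\Lambda$ of indices, $\chi_n$ and $u_n$ converge in $L^1_{\rm loc}$ to subharmonic functions $\chi$ and $u$ with the following properties.
\begin{itemize}
\item[(a)] $0\le\chi\le\log(|z|+1)$, and $u=-\log|z|+o(1)$ at the point $\infty$ of $\widehat\calr$.
\item[(b)] If $p\in\calr$ lies over $z$, then $u(p)\le\chi(z)$.
\item[(c)] If $p\ne p'$ both lie over $z$, then $\max(u(p),u(p'))=\chi(z)$.
\end{itemize}
Moreover, $f$ is not single-valued on $\CC\setminus E$.
\end{lem}
\begin{proof}
The recurrence gives $\chi_n\le\log(|z|+1)$, and the determinant in (\ref{eqPQ}) gives $\chi_n\ge-(\log2)/2n$. We have $u_n\le\chi_n+O(1/n)$ locally uniformly on $\calr$. Near $\infty$, formulas (\ref{eqphi}) and (\ref{eqPQ}) give
\[-\log(|z|+1)\le u_n-\tfrac1n\log|\theta|\le-\log(|z|-1).\]
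By compactness, we can choose $\Lambda$ so that both sequences converge in $L^1_{\rm loc}$ and almost everywhere. An inequality between subharmonic functions that holds almost everywhere holds everywhere. This proves (a) and (b).

For (c), let $p$ and $p'$ vary in two different sheets over a disc. Then $(R_n(p),R_n(p'))$ is the image of $(P_n,Q_n)$ under a holomorphic matrix that does not depend on $n$. Its determinant $\pm\theta(p)\theta(p')(f(p)-f(p'))$ is not identically zero, because different sheets carry different germs. Therefore $\max(u_n(p),u_n(p'))-\chi_n\to0$ almost everywhere, and (c) follows.

If $f$ were single-valued, then $\calr=\CC\setminus E$. By (a) and (b), $u$ would extend to a subharmonic function on $\CC$ that tends to $-\infty$ at infinity, contrary to the maximum principle.
\end{proof}

For a relatively compact domain $\Omega\subset\widehat\calr$ with smooth boundary and $\infty\in\Omega$, we write its Green function with pole at $\infty$ as
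\[g_\Omega=\log|z|+\kappa(\Omega)+o(1).\]

\begin{prop}\label{prop harm}
There is such a domain $\Omega$ for which $\kappa(\Omega)>0$ and $u$ is harmonic on a neighborhood of $\overline\Omega\setminus\{\infty\}$.
\end{prop}
\begin{proof}
Let $\Delta$, $D$ and $g$ be as in Theorem \ref{thm Stahl}, and let $D_0\subset\widehat\calr$ be the copy of $D\setminus E$ that contains $\infty$. The upper semicontinuous function $\chi$ attains its maximum $\mu\ge0$ on $\Delta$ at some point $a$. By Lemma \ref{lem limit}, the subharmonic functions $\chi-g$ on $D\setminus\{\infty\}$ and $u+g$ on $D_0\setminus\{\infty\}$ are bounded above, and their upper limits on $\Delta$ are at most $\mu$. Hence
\begin{equation}\label{eqbounds}
\chi\le\mu+g\quad\text{on }\CC,\qquad u\le\mu-g\quad\text{on }D_0\setminus\{\infty\}.
\end{equation}

\emph{Step 1: continuation across the rays at $a$.} Take a disc $U=\{|\eta|^{k/2}<r\}$ around $a$ on which (\ref{eqlocal}) holds. We choose it so small that $U\setminus\{a\}$ avoids $E$ and the exceptional points of Theorem \ref{thm Stahl}(b). The set $U\setminus\Delta$ consists of $k$ sectors. On each of them there is a coordinate $w=\pm\eta^{k/2}$ with $\re w=g$ and $|\arg w|<\pi/2$. The inverse of $w$ extends to the simply connected region
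\[\Sigma=\{0<|w|<r,\ |\arg w|<3\pi/2\}\]
of the Riemann surface of the logarithm, and it maps $\Sigma$ into $U\setminus\{a\}$. Lift it to a locally biholomorphic map $\sigma\colon\Sigma\to\calr$ that takes the part $|\arg w|<\pi/2$ into $D_0$, and put
\[\psi=\mu-\re w-u\circ\sigma.\]
This function is superharmonic on $\Sigma$. It is also nonnegative. Indeed, for $|\arg w|<\pi/2$ this is the second inequality in (\ref{eqbounds}). Elsewhere $g=-\re w$, and it follows from $u\le\chi\le\mu+g$.

\emph{Step 2: for some sector, $\psi$ vanishes identically.} Suppose not. Then all $k$ functions $\psi$ are positive. Consider the region $0<|w|\le r/2$, $|\arg w|\le5\pi/4$. The harmonic function $\re w^{2/5}$ vanishes on its straight sides and tends to 0 with $w$, while $\psi$ has a positive lower bound on its circular side. The minimum principle gives $\psi\ge c\re w^{2/5}$ on this region, for some $c>0$. Consequently
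\begin{equation}\label{eqsmall}
u(\sigma(w))\le\mu+|w|-c\cos(2\pi/5)\,|w|^{2/5}<\mu
\end{equation}
whenever $|\arg w|\le\pi$ and $|w|$ is small.

Let $z\ne a$ be close to $a$. We can reach $z$ from one of the rays of $\Delta$ along an arc on which $|\eta|$ is constant and $\arg\eta^{k/2}$ changes by at most $\pi/2$. By Theorem \ref{thm Stahl}(b), the two sides of this ray give two different lifts of the arc to $\calr$. Their endpoints are different points over $z$, and each has the form $\sigma(w)$ with $|\arg w|\le\pi$, for one of the sectors. So (\ref{eqsmall}) and Lemma \ref{lem limit}(c) give $\chi(z)<\mu=\chi(a)$. This contradicts the submean inequality at $a$.

\emph{Step 3: the choice of $\Omega$.} Fix a sector with $\psi=0$. Then $u+g$ attains its upper bound $\mu$ inside $D_0$, so $u=\mu-g$ on $D_0\setminus\{\infty\}$. Hence $u$ is harmonic, away from $\infty$, on the domain $\Omega^*=D_0\cup\sigma(\Sigma)$. Also $g=\log|z|+\mu+o(1)$, by Lemma \ref{lem limit}(a).

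Exhaust $\Omega^*$ by an increasing sequence of relatively compact smooth domains $\Omega_j\ni\infty$. It suffices to prove that the increasing sequence $\kappa(\Omega_j)$ has a positive limit, and we may assume that it is bounded. By Harnack's principle, $g_{\Omega_j}$ then converges to a positive harmonic function $g^*$ on $\Omega^*\setminus\{\infty\}$. The difference $g^*-g$ is harmonic on $D_0$, with value $\lim\kappa(\Omega_j)-\mu$ at $\infty$. It is bounded below and has nonnegative lower limits on $\Delta$, so it is nonnegative. It is not identically zero, because $g^*>0$ and $g=0$ at the point $\sigma(ir/2)\in\Omega^*\cap\partial D_0$. Therefore it is positive at $\infty$, and $\lim\kappa(\Omega_j)>\mu\ge0$.
\end{proof}

The integrality of the coefficients enters in the next lemma.

\begin{lem}\label{lem aux}
There are integers $k_n=o(n)$ such that, for all large $n\in\Lambda$, we have $A(z,\phi_n)=0$ for some nonzero polynomial $A\in\ZZ[z,Y]$ of degree at most $k_n$ in $z$.
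\end{lem}
\begin{proof}
Take $\Omega$ from Proposition \ref{prop harm}. Let $\kappa=\kappa(\Omega)$, and let $\rho\ge1$ be a bound for $|z|$ on $\partial\Omega$. Fix an integer $\lambda$ with
\begin{equation}\label{eqlambda}
(\lambda-1)\kappa>\log(4\rho),
\end{equation}
and put $\nu=\lambda^2+2\lambda$. By (\ref{eqHartogs}), there are positive numbers $\epsilon_n$, tending to 0 along $\Lambda$, with $u_n\le u+\epsilon_n$ on $\partial\Omega$. Let $k=k_n=\lceil n\sqrt{\epsilon_n}+\sqrt n\,\rceil$. Then $k\to\infty$, $k=o(n)$ and $n\epsilon_n=o(k)$.

We look for integers $A_{ij}$, with $0\le i<k$ and $0\le j<\nu$, such that
\begin{equation}\label{eqvanish}
\sum A_{ij}\,z^{-i}\phi_n^j=O(z^{-\lambda k})\qquad\text{at }\infty.
\end{equation}
By (\ref{eqphi}) and Cauchy's estimate, the coefficient of $z^{-l}$ in $z^{-i}\phi_n^j$ is an element of $\ZZ[\zeta]$ of modulus at most $2^l$. Its coordinates in the basis $1,\zeta$ are at most $2^{l+1}$ in modulus. So (\ref{eqvanish}) is a system of $2\lambda k$ linear equations in $\nu k$ unknowns, with integer coefficients bounded by $2^{\lambda k}$. Siegel's lemma \cite[Lemma 2.9.1]{BG} provides a nonzero solution with
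\[|A_{ij}|\le\bigl(\nu k\,2^{\lambda k}\bigr)^{2\lambda k/(\nu k-2\lambda k)}=(\nu k)^{2/\lambda}\,4^k.\]
Put $A(z,Y)=\sum A_{ij}z^{k-i}Y^j$ and
\[H=R_{n-1}^\nu\,A(z,\phi_n)=\sum A_{ij}\,z^{k-i}R_n^jR_{n-1}^{\nu-j}.\]
This function is holomorphic on $\calr$. Suppose that it is not zero. At $\infty$, the leading term of $R_{n-1}$ is $c_0\cdots c_{n-1}z^{-n}$. The leading term of $H$ is therefore $b\,z^{-\nu n-l}$, where $l\ge(\lambda-1)k$ and $b$ is a nonzero element of $\ZZ[\zeta]$.

Since $u$ is harmonic on $\Omega\setminus\{\infty\}$, the function $\log|H|-\nu nu+l\,g_\Omega$ is subharmonic there. Its limit at $\infty$ is $\log|b|+l\kappa\ge(\lambda-1)\kappa k$. On $\partial\Omega$ we have $g_\Omega=0$ and $|R_n|,|R_{n-1}|\le e^{n(u+\epsilon_n)}$. The maximum principle now gives
\[(\lambda-1)\kappa\,k\le k\log(4\rho)+(1+2/\lambda)\log(\nu k)+\nu n\epsilon_n=k\log(4\rho)+o(k).\]
For large $n\in\Lambda$ this contradicts (\ref{eqlambda}). Hence $H=0$.
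\end{proof}

These ingredients combine to give the periodicity theorem.

\begin{thm}\label{thm period}
Let $c_0,c_1,\ldots$ be sixth roots of unity. If the Jacobi fraction $f=\phi_0$ in (\ref{eqJ}) has finitely many singularities, then $f$ is quadratic over $\CC(z)$ and $(c_n)$ is eventually periodic.
\end{thm}
\begin{proof}
By (\ref{eqJ}), we have $\CC(z,\phi_n)=\CC(z,f)$ for all $n$. So Lemma \ref{lem aux} shows that $f$ is algebraic over $\CC(z)$, say of degree $e$, and $e\ge2$ by Lemma \ref{lem limit}. Write its conjugates $f^{(1)}=f,f^{(2)},\ldots,f^{(e)}$ as Puiseux series in $z^{-1}$, and let $\deg$ denote the leading exponent of $z$. Put $r_n^{(i)}=Q_nf^{(i)}-P_n$. By (\ref{eqPQ}) and the identity $r_n^{(i)}=Q_n(f^{(i)}-f)+r_n^{(1)}$, we have
\begin{equation}\label{eqdeg}
\deg r_n^{(1)}=-n-1,\qquad\deg r_n^{(i)}=n+O(1)\quad\text{for }i\ge2.
\end{equation}
The conjugates of $\phi_n$ are the series $\phi_n^{(i)}=r_n^{(i)}/r_{n-1}^{(i)}$.

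Suppose that $e\ge3$. Then
\[\phi_n^{(2)}-\phi_n^{(3)}=\frac{c_0\cdots c_{n-1}\,(f^{(2)}-f^{(3)})}{r_{n-1}^{(2)}\,r_{n-1}^{(3)}}\]
has degree $-2n+O(1)$. For large $n\in\Lambda$, the irreducible polynomial of $\phi_n$ in $\CC[z,Y]$ divides the polynomial $A$ of Lemma \ref{lem aux}. Its coefficients in $\CC[z]$, and hence also its roots $\phi_n^{(i)}$, have degree at most $k_n$. If $b$ is its leading coefficient, then its discriminant $b^{2e-2}\prod_{i<j}(\phi_n^{(i)}-\phi_n^{(j)})^2$ is a nonzero polynomial of degree at most
\[(2e-2)k_n+e(e-1)k_n-4n+O(1).\]
This is negative for large $n$, which is absurd. Thus $e=2$.

Now let $b\in\CC[z]$ be a common denominator of $f^{(1)}+f^{(2)}$ and $f^{(1)}f^{(2)}$. For every $n$, the expression
\[b\,\bigl(r_{n-1}^{(1)}Y-r_n^{(1)}\bigr)\bigl(r_{n-1}^{(2)}Y-r_n^{(2)}\bigr)\]
is a nonzero element of $\CC[z,Y]$ that vanishes at $Y=\phi_n$. By (\ref{eqdeg}), its degree in $z$ is bounded by an integer $C$ independent of $n$. So each $\phi_n$ has degree at most $C$ as a function on the compact Riemann surface of $f$, and a nonzero difference $\phi_n-\phi_{n'}$ has at most $2C$ zeros there, counted with multiplicity.

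By the pigeonhole principle, there are $n<n'$ with $c_{n+i}=c_{n'+i}$ for $0\le i\le C$. Then (\ref{eqJ}) gives $\phi_n-\phi_{n'}=O(z^{-2C-3})$, so $\phi_n=\phi_{n'}$. Since $\phi_n$ determines $c_n$ and $\phi_{n+1}$, we conclude that $c_{n+i}=c_{n'+i}$ for all $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) The matrices in Lemma \ref{lem matrix} are invertible over $\ZZ[q^{\pm1}]$, so $F(\calg)$ and $F(\calg')$ generate the unit ideal. The value at $q=1$ is given by (\ref{eqCS}).

(b) Lemma \ref{lem conv}(c) gives an equation of degree at most two over $\ZZ[q]$. At $q=1$ it is nontrivial and has the irrational root $\xi$. Hence it has degree two, and its discriminant is not a square in $\QQ(q)$.

(c) We prove the statement for $X(q)$, with either value of $s_0$. Suppose that $X(q)$ continues meromorphically along all paths that avoid a finite set $E'$. The solution $v$ of $v+v^{-1}=z$ continues along all paths in $\CC\setminus\{\pm2\}$, and $v^2\in E'$ for only finitely many $z$. So the Jacobi fraction of Theorem \ref{thm jac} has finitely many singularities, and $(c_n)$ is eventually periodic by Theorem \ref{thm period}. The indices $n\ge1$ with $c_n\ne1$ are the $\ell_i$. Therefore the sequence $a_i=\ell_i-\ell_{i-1}$ is eventually periodic.
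\end{proof}

\begin{example}
Let $\xi_1,\xi_2,\xi_3$ be the roots of $x^3+x^2-2x-1$, the equation of the regular heptagon. By \cite[Theorem 1.1]{OU}, each $[\xi_i]_q$ is a root of a monic cubic over $\QQ(q,\beta)$, where $\beta=[\xi_1]_q+[\xi_2]_q+[\xi_3]_q$. It is left open there whether $\beta$ has infinitely many nonzero terms. Our corollary shows that $\beta$ is transcendental.
\end{example}

\section{Limits of quotients in cluster algebras}\label{sect cluster}
We call a continuous function $\alpha$ of positive variables $t_1,\ldots,t_r$ \emph{algebraic of degree at most $e$} if $A(t,\alpha(t))=0$ identically, for some nonzero $A\in\QQ[t,Y]$ of degree at most $e$ in $Y$. The words rational, quadratic and transcendental in Theorem \ref{thmB} are meant in this sense.

\begin{lem}\label{lem spec}
If $\alpha$ is algebraic of degree at most $e$, then so is its restriction to a hyperplane $t_i=1$ or $t_i=t_j$.
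\end{lem}
\begin{proof}
Divide $A$ by the highest possible power of $t_i-1$ or $t_i-t_j$. The new equation holds off the hyperplane, hence on it by continuity, and its restriction is nonzero.
\end{proof}

For arcs that do not cross themselves we use a criterion of Bugeaud \cite[Theorem 1.1]{Bu}. It states that if $[a_1,a_2,\ldots]$ is algebraic and $(a_i)$ is not eventually periodic, then the number of distinct blocks of length $n$ in $(a_i)$, divided by $n$, tends to infinity.

\begin{lem}\label{lem simple}
If an infinite arc does not cross itself and is not eventually periodic, then its continued fraction $\xi$ is a transcendental number.
\end{lem}
\begin{proof}
We first show that the $a_i$ are bounded. For $i\ge3$, the $i$-th block of signs describes $a_i$ consecutive turns around one marked point. Let $k$ be the number of corners of triangles at this point. If the point lies on the boundary, then $a_i\le k$. If it is a puncture, pass to the universal cover of the punctured surface, and number the triangles around a lift of the puncture by $\ZZ$. A lift of the arc enters this fan through the outer side of triangle $0$ and leaves through the outer side of triangle $a_i+1$. Another lift does the same with the triangles $k$ and $k+a_i+1$. If $k<a_i+1$, the two lifts cross. Hence $a_i<k$.

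Let $p(n)$ be the number of distinct blocks of length $n$ in $(\vec\tau_j)$. Fix a directed arc $\vec\tau$, and order the crossings $j\ge n$ with $\vec\tau_j=\vec\tau$ by their position along it. Two strands that follow the same block bound a strip, and a strand that starts between them cannot leave this strip. So the crossings with a given block $(\vec\tau_j,\ldots,\vec\tau_{j+n-1})$ form an interval, as do those with a given block $(\vec\tau_{j-n+1},\ldots,\vec\tau_j)$. The common refinement of two partitions into $r$ and $r'$ intervals has at most $r+r'$ parts. Summing over $\vec\tau$, we get $p(2n-1)\le2p(n)$. Since $p$ is nondecreasing, it follows that $p(n)=O(n)$.

If all $a_i\le K$, then a block $(a_i,\ldots,a_{i+n-1})$ with $i\ge3$ is determined by a block of $(\vec\tau_j)$ of length $Kn+2$. Thus $(a_i)$ has $O(n)$ blocks of length $n$, and Bugeaud's criterion applies.
\end{proof}

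\begin{proof}[Proof of Theorem \ref{thmB}]
(a) Let $n\ge3$. The matchings $P_-$ of $\calg_{\gamma_n}$ and $\calg_{\gamma'_n}$ agree outside the first $a_1$ tiles, and on these tiles they do not depend on $n$. By (\ref{eqMSW}) and Lemma \ref{lem matrix}, there is therefore a Laurent monomial $M$, independent of $n$, such that
\[\frac{x_{\gamma_n}}{x_{\gamma'_n}}=M\cdot\bigl(W_1\cdots W_{\ell_n-1}(1)\bigr)^{\pm1}\qquad\text{with }t_j=\hat y_{i_j}.\]
The exponent is $1$ if $s_0=-$ and $-1$ if $s_0=+$. Lemma \ref{lem conv}(b) gives locally uniform convergence to the continuous function $\alpha_\gamma=MX^{\pm1}$.

(b) If $\gamma$ is eventually periodic, then $\alpha_\gamma$ is algebraic of degree at most two by Lemma \ref{lem conv}(c). Conversely, suppose that $\alpha_\gamma$ is algebraic of degree at most $e$. By (\ref{eqCS}), its value at $(1,\ldots,1)$ is $\xi$, so Lemma \ref{lem spec} shows that $\xi$ is an algebraic number of degree at most $e$. Hence $e=1$ is impossible, and $e=2$ forces $\gamma$ to be eventually periodic.

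(c) Suppose that $\alpha_\gamma$ is algebraic and that $\gamma$ is not eventually periodic. We have just seen that $\xi$ is then algebraic. If $\gamma$ does not cross itself, this contradicts Lemma \ref{lem simple}.

In the other two cases we use that $X=(\alpha_\gamma/M)^{\pm1}$ is algebraic. For principal coefficients, the $x_i$ and the $\hat y_k$ are new coordinates, obtained by an invertible monomial substitution. By Lemma \ref{lem spec}, we may set all $x_i=1$ and all $\hat y_k=q$, so $X(q)$ is algebraic. For trivial coefficients and $r=|\det B|\ne0$, we substitute algebraically independent Laurent monomials in new variables $w_1,\ldots,w_N$ for the $x_i$, in such a way that $\hat y_k=w_k^r$. Setting all $w_k=w$ shows that $X(w^r)$ is algebraic, and hence so is $X(q)$. In both cases the power series $X(q)$ is algebraic, contrary to the proof of Theorem \ref{thmA}(c).
\end{proof}

\begin{example}
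On the once punctured torus with trivial coefficients, the arc of \cite[Theorem 7.3]{CS} is periodic, and its limit is quadratic. A straight ray of irrational slope that starts at the puncture does not cross itself and is not eventually periodic. Its limit $[L_1,L_2,\ldots]$ is therefore transcendental.
\end{example}

\begin{remark}
We do not know whether Theorem \ref{thmB}(c) holds for a self-crossing arc when the coefficients are trivial and $B$ is singular. The proof of (b) shows that a counterexample would require $\xi$ to be algebraic of degree at least three. So at most countably many arcs remain undecided.
\end{remark}

\begin{thebibliography}{MOSZ}
\bibitem[An]{An} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.
\bibitem[Bi]{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.
\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.
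\bibitem[Bu]{Bu} Y. Bugeaud, Automatic continued fractions are transcendental or quadratic, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 46 (2013), 1005--1022.
\bibitem[BOSZ]{BOSZ} A. Burcroff, N. Ovenhouse, R. Schiffler and S. Zhang, Higher $q$-continued fractions, arXiv:2408.06902.
\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, \emph{J. Amer. Math. Soc.} 38 (2025).
\bibitem[CS]{CS} \.I. \c{C}anak\c{c}\i\ and R. Schiffler, Cluster algebras and continued fractions, \emph{Compos. Math.} 154 (2018), 565--593.
\bibitem[ES]{ES} A. Eremenko and M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992), 109--136.
\bibitem[Et]{Et} P. Etingof, On $q$-real and $q$-complex numbers, arXiv:2508.08440.
\bibitem[EO]{EO} P. Etingof and V. Ovsienko, Coefficients of $q$-real numbers: their combinatorial meaning and growth, arXiv:2608.06761.
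\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces I, \emph{Acta Math.} 201 (2008), 83--146.
\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.
\bibitem[Fo]{Fo} O. Forster, \emph{Lectures on Riemann surfaces}, Springer, 1981.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem[LM]{LM} L. Leclere and S. Morier-Genoud, $q$-deformations in the modular group and of the real quadratic irrational numbers, \emph{Adv. in Appl. Math.} 130 (2021).
\bibitem[MO1]{MO1} S. Morier-Genoud and V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, \emph{Forum Math. Sigma} 8 (2020), e13.
\bibitem[MO2]{MO2} S. Morier-Genoud and V. Ovsienko, On $q$-deformed real numbers, \emph{Exp. Math.} 31 (2022), 652--660.
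\bibitem[MOSZ]{MOSZ} G. Musiker, N. Ovenhouse, R. Schiffler and S. Zhang, Higher dimer covers on snake graphs, arXiv:2306.14389.
\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, Positivity for cluster algebras from surfaces, \emph{Adv. Math.} 227 (2011), 2241--2308.
\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, Bases for cluster algebras from surfaces, \emph{Compos. Math.} 149 (2013), 217--263.
\bibitem[OU]{OU} V. Ovsienko and A. Ustinov, On $q$-deformed cubic equations: the quantum heptagon and nonagon, arXiv:2408.13670.
\bibitem[Pr]{Pr} J. Propp, Dimers, filters, and $q$-deformed real numbers, arXiv:2607.14332.
\bibitem[Ra]{Ra} M. Rabideau, $F$-polynomial formula from continued fractions, \emph{J. Algebra} 509 (2018), 467--475.
\bibitem[Re]{Re} C. Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.
\bibitem[St1]{St1} H. Stahl, The structure of extremal domains associated with an analytic function, \emph{Complex Variables Theory Appl.} 4 (1985), 339--354.
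\bibitem[St2]{St2} H. Stahl, The convergence of Pad\'e approximants to functions with branch points, \emph{J. Approx. Theory} 91 (1997), 139--204.
\bibitem[St3]{St3} H. Stahl, Sets of minimal capacity and extremal domains, arXiv:1205.3811.
\end{thebibliography}

\end{document}
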